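# Mourre theory for crystals with nested extended defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mourre theory of Gérard and Nier for analytically fibered operators needs fibers with compact resolvent. A surface, an interface or a line defect puts continuous spectrum in the fibers, with eigenvalues embedded in it or lying at its thresholds. We construct conjugate operators in this situation. For Schrödinger operators in dimension at most three, the result covers every nested configuration of exponentially localized periodic defects, for instance a surface with a step and a kink, together with a long range impurity. The limiting absorption principle holds outside a closed countable set, and there is no singular continuous spectrum. For short range impurities, every scattering state splits into bulk, surface and edge waves. Nothing is assumed about the surface and edge bands. The main tool is a Sard theorem for the eigenvalues of the fibers, proved at thresholds by resolution of singularities.

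## 1. Introduction

In [GN1, GN3] Gérard and Nier prove a Mourre estimate, outside a discrete set of thresholds, for direct integrals whose fibers have a compact resolvent depending analytically on the quasi-momentum. This gives the scattering theory of a short range impurity in a perfect crystal [GN2]. A crystal with an extended defect is still fibered along the defect, but its fibers no longer have a compact resolvent. We study such crystals through the operators on $L^2(\mathbb R^d)$
$$H_0=\rho^{-1/2}(-\operatorname{div}g\nabla+v)\rho^{-1/2},\qquad H=H_0+V,$$
where:

(i) the functions $\rho,v$ and the symmetric matrix $g$ are real, measurable and bounded, and $\rho,g$ are bounded below by a positive constant;

(ii) with $\theta_j=1_{\{x_j\ge0\}}$, the triple $\omega=(\rho,g,v)$ has the form
$$\omega=\sum_{j=0}^d w_j+\sum_{j=1}^d\theta_jw_j',\tag{1.1}$$
where $w_j,w_j'$ are $1$-periodic in $x_1,\dots,x_j$ and are $O(e^{-a|(x_{j+1},\dots,x_d)|})$ for some $a>0$;

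(iii) $V$ is real and bounded, tends to $0$ at infinity, and $V(x+e_j)-V(x)=O(\langle x\rangle^{-1-\mu})$ for all $j$ and some $\mu>0$.

When $d=3$, the terms $w_3,w_3'$ describe two crystals which meet along a plane. One of them may be the vacuum. The terms $w_2,w_2'$ describe two structures of the interface which meet along a line, and $w_1,w_1'$ two structures of the line which meet at a point. A linear change of variables, different on the two sides of $\{x_d=0\}$, reduces to this setting any two crystals with a common period lattice along their interface.

Let $\alpha\in\{+,-\}^m$. Translate $\omega$ to infinity successively along $\alpha_1e_1,\dots,\alpha_me_m$. The limit $\omega^\alpha$ is periodic in $x_1,\dots,x_m$ and defines an operator $H^\alpha=\int^\oplus_{\mathbb T^m}H^\alpha(k)\,dk$. We set
$$\mathcal H^\alpha=\int^\oplus_{\mathbb T^m}\mathcal H_{\rm pp}(H^\alpha(k))\,dk .$$
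For $d=3$ and $|\alpha|=m=1,2,3$ these are the edge waves, the surface waves and the Bloch waves. In dimension three we need one condition, on the bulk alone.

**(F)** For $|\alpha|=3$, the set of $(k_1,k_2)$ for which $H^\alpha(k_1,k_2,k_3)$ has an eigenvalue independent of $k_3$ has empty interior.

It holds when $g$ is constant in each bulk, hence for all Schrödinger and Helmholtz operators (Lemma 5.2).

**Theorem 1.1.** *Let $d\le2$, or let $d=3$ and assume (F). There is a closed countable set $\tau\subset\mathbb R$, depending only on $H_0$, with the following properties.*

*i) The eigenvalues of $H$ outside $\tau$ have finite multiplicity and no accumulation point in $\mathbb R\setminus\tau$. The singular continuous spectrum of $H$ is empty.*

*ii) For $s>1/2$ the limits $\langle x\rangle^{-s}(H-\lambda\mp i0)^{-1}\langle x\rangle^{-s}$ exist in norm, locally uniformly in $\lambda$ away from $\tau$ and the eigenvalues of $H$.*

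*iii) If $V=O(\langle x\rangle^{-1-\mu})$, the wave operators of the pair $(H,H_0)$ exist and are complete.*

*iv) Under the same condition, for every $u\in\mathcal H_{\rm c}(H)$ there are $u_\alpha\in\mathcal H^\alpha$ such that*
$$\lim_{t\to+\infty}\Big\|e^{-itH}u-\sum_{1\le|\alpha|\le d}e^{-itH^\alpha}u_\alpha\Big\|=0 .$$
*The same holds, with other vectors $u_\alpha$, for $t\to-\infty$.*

We deduce this from a Mourre estimate for the matrix analogues of (1.1), called operators of type $0$. They are defined in Section 2, together with a hypothesis (H). This hypothesis is void for $d\le2$ and holds for all finite range lattice models in dimension three. In higher dimension it allows a defect of any dimension and codimension.

**Theorem 1.2.** *Let $B$ be a self-adjoint operator of type $0$ which satisfies (H). For every $\lambda$ outside a closed countable set $\tau_B$ there is a self-adjoint operator $A$ such that:*

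*i) for some $t\geq 0$,*
$$[B,iA]\ge1-t(B-\lambda)^2;\tag{1.2}$$

*ii) $B\in C^\infty(A)$ and $\|\mathrm{ad}_A^n(B)\|\le C^{n+1}n!$ for all $n$;*

*iii) $A$ is a scalar first order differential operator in the quasi-momentum, whose coefficients are trigonometric polynomials.*

Inequality (1.2) gives a strict Mourre estimate on a small interval around $\lambda$.

The closest earlier work on Theorem 1.1 is by Davies and Simon [DS]. They developed scattering theory for systems periodic in all directions but one, with surface states and a localized impurity. Periodic surfaces and layers in a homogeneous medium are studied in [Ge1, FK, KL], and closed periodic waveguides in [Ho]. Kutsenko [Ku] describes the spectrum, as a set, of lattice operators with nested defects. We know of no published limiting absorption principle for a step or a kink in a general three dimensional crystal.

The obstacle is the behaviour of the eigenvalues of the fibers, which also arises for dispersive many-body systems [Ge2]. Engelmann, Møller and Rasmussen [EMR] prove analyticity of these eigenvalues away from the thresholds of the fibers. They also show by an example that analytic perturbation theory fails at thresholds. Such points cannot be discarded here, because a surface band can meet a bulk band along a curve on which the energy varies.

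We do not try to describe the eigenvalues globally. We prove that along any analytic submanifold of the space of quasi-momenta and energies, the Feynman–Hellmann derivative vanishes outside countably many submanifolds of smaller dimension. This is enough for an induction on the dimension of the defects.

## 2. Preliminary remarks and notations

### 2.1. Operators of type $m$

Let $\mathfrak h$ be a separable Hilbert space. Operators on $\ell^2(\mathbb Z^d;\mathfrak h)$ are written as matrices $W(x,x')$. For $0\le m\le d$ put $z=(x_{m+1},\dots,x_d)$. Let $\mathcal E_m$ be the space of operators which commute with the translations by $e_1,\dots,e_m$, have compact entries, and satisfy
$$\|W\|_{m,a}=\sup_{x,x'}e^{a(|x-x'|+|z|)}\|W(x,x')\|<\infty$$
for some $a>0$. An operator is *of type $m$* if it can be written
$$B=\sum_{j=m}^dW_j+\sum_{j=m+1}^d\theta_jW_j',\qquad W_j,W_j'\in\mathcal E_j .\tag{2.1}$$
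For $m<d$, its translates along $\pm e_{m+1}$ have strong limits $B^\pm$ of type $m+1$, and
$$B-B^+=W_m-(1-\theta_{m+1})W'_{m+1},\qquad B-B^-=W_m+\theta_{m+1}W'_{m+1}.\tag{2.2}$$
Starting from type $0$ and iterating, we get operators $B^\alpha$ of type $|\alpha|$.

We use the Fourier transform $\sum_xe^{-ik\cdot x}u(x)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, so that $x_j=i\partial_{k_j}$. Applied in the first $m$ variables, it decomposes an operator of type $m$ into fibers $B(k)$, $k\in\mathbb T^m$. These are analytic in $k$ and of type $0$ over $\mathbb Z^{d-m}$. The fibers of an element of $\mathcal E_m$ are compact.

**Definition 2.1.** Let $2\le m<d$. A *simple defect of dimension $m$* is a self-adjoint operator $W_d+\theta_dW_d'+W_m$, with $W_d'=0$ unless $m=d-1$, which satisfies one of the following conditions.

(a) For $P=W_d$ and for $P=W_d+W_d'$, consider the pairs $(k,\lambda)\in\mathbb T^m\times\mathbb R^*$ such that $\lambda$ is an eigenvalue of $P(k,q)$ for all $q\in\mathbb T^{d-m}$. This set contains no two dimensional analytic submanifold.

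(b) $\dim\mathfrak h<\infty$, the operators $W_d,W_d'$ have finite range, and $W_m(x,x')=0$ when $|x-x'|+|z|$ is large.

The hypothesis of Theorem 1.2 is:

**(H)** Either $d\le2$, or the four operators $B^\alpha$ with $|\alpha|=2$ are simple defects of a common dimension.

When $d=3$ these operators always have the required form, and only (a) or (b) has to be checked.

### 2.2. Triangular operators

An operator is *triangular* if it equals
$$A=\frac12\sum_{j=1}^d(X_jx_j+x_jX_j),$$
where $X_j=X_j(k_1,\dots,k_j)$ is a real trigonometric polynomial. It generates the unitary group associated with the flow of the vector field $X$ on $\mathbb T^d$. The rapidly decreasing sequences form a core. For a fully periodic $B$ we have $[B,iA]=X\cdot\nabla_kB$.

Let $\mathcal A_m$ be the space of triangular operators in the variables $x_{m+1},\dots,x_d$ alone, with $\mathcal A_d=\{0\}$. They act on the fibers of operators of type $m$.

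**Lemma 2.2.** *Let $B$ be of type $m$ and $A$ triangular. Then $\mathrm{ad}_A(B)=[B,iA]$ is of type $m$, and $[B,iA]^\pm=[B^\pm,iA]$. Moreover $B\in C^\infty(A)$ and $\|\mathrm{ad}_A^n(B)\|\le C^{n+1}n!$. For small $\beta\in\mathbb C$, the series*
$$B_\beta=\sum_{n\ge0}\frac{\beta^n}{n!}\,\mathrm{ad}_A^n(B)$$
*defines an operator of type $m$, which equals $e^{-i\beta A}Be^{i\beta A}$ for real $\beta$.*

*Proof.* Let $W\in\mathcal E_j$ and $0<a'<a\le1$. For $l\le j$, $X_l$ commutes with $W$, and the commutator with $x_l$ multiplies the entries by $x_l'-x_l$. For $l>j$, the factor $x_l$ is absorbed by the decay of $W$. Hence
$$\|[W,A]\|_{j,a'}\le C(a-a')^{-1}\|W\|_{j,a}.$$

Next, $[\theta_jW,A]=\theta_j[W,A]+[\theta_j,A]W$. The terms of $A$ with $l<j$ commute with $\theta_j$. So $[\theta_j,A]$ has finite range, is invariant under $e_1,\dots,e_{j-1}$, is supported where $x_j$ is bounded, and grows linearly in $x_{j+1},\dots,x_d$. Thus $[\theta_j,A]W\in\mathcal E_{j-1}$, with the same estimate.

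Apply these estimates $n$ times to the terms of (2.1), lowering $a$ by $a/2n$ at each step. The terms of $\mathrm{ad}_A^n(B)$ then have norms at most $C^{n+1}n!$ with the exponent $a/2$. All these operators preserve the rapidly decreasing sequences, so $B\in C^\infty(A)$. Taylor's formula gives the last assertion. ∎

### 2.3. Thin sets

Manifolds are real analytic, second countable and of pure dimension. A subset of a manifold $S$ is *thin* if it lies in a countable union of submanifolds of smaller dimension. This is a local property. In dimension one it means countable.

The zero set of a nonzero analytic function $f$ on a connected manifold is thin. Indeed, in a chart it is covered by the sets $\{\partial^\gamma f=0,\ d\partial^\gamma f\ne0\}$.

**Lemma 2.3.** *The critical values of an analytic map $\phi:M\to S$ form a thin set.*

*Proof.* We argue by induction on $\dim M$, with $M$ connected. The rank of $\phi$ takes its maximal value $r$ outside countably many submanifolds $M_i$ of smaller dimension. If $r=\dim S$, the points of rank $r$ are not critical. If $r<\dim S$, their image is thin by the constant rank theorem. A critical point lying in $M_i$ is critical for $\phi|_{M_i}$, and the induction applies. ∎

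**Lemma 2.4.** *Let $T(p)$ be an analytic family of bounded operators between Hilbert spaces, parametrized by a connected manifold. Assume that each has closed range and finite dimensional kernel. Then, outside a closed thin set, $\dim\ker T(p)$ takes its minimal value and the projection onto $\ker T(p)$ is continuous.*

*Proof.* The operator $T^*T$ is Fredholm. Locally, a Riesz projection around $0$ reduces it to an analytic family of Hermitian matrices. Their rank is maximal outside the common zeros of the minors of maximal order which do not vanish identically. By connectedness the local minimal dimensions of the kernel agree. ∎

## 3. Neutral directions

Let $B$ be self-adjoint and of type $m$. For $p=(k,\lambda)\in\mathcal P_m=\mathbb T^m\times\mathbb R^*$ we put
$$L(p)=B(k)-\lambda,\qquad\Pi(p)=1_{\{0\}}(L(p)).$$

**Definition 3.1.** A vector $\xi\in\mathbb R^{m+1}$ is *neutral* at $p$ if for every $\varepsilon>0$ there are $A\in\mathcal A_m$ and $t\ge0$ such that, at the point $p$,
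$$\pm\big(\partial_\xi L+[L,iA]\big)\le\varepsilon+tL^2 .\tag{3.1}$$
The operator $B$ is *tame at level $m$* if, for every submanifold $S\subset\mathcal P_m$, all vectors of $T_pS$ are neutral when $p$ is outside a thin subset of $S$.

Since $A$ is scalar, a direct summand of a tame operator is tame. If $\partial_\lambda$ is neutral at $p$, then (3.1) gives (1.2) for $B(k)$, after multiplying $A$ by a constant.

**Proposition 3.2.** *If $B$ is of type $m+1$ and tame at level $m+1$, then it is tame at level $m$.*

*Proof.* Write the points of $\mathcal P_{m+1}$ as $(p,q)$, with $p\in\mathcal P_m$ and $q=k_{m+1}$. Fix $S\subset\mathcal P_m$. We claim that for every submanifold $M\subset S\times\mathbb T$ there is a thin set $Z_M\subset S$ with the following property: if $(p,q)\in M$ and $p\notin Z_M$, every $\xi\in T_pS$ has a lift $(\xi,\eta)$ which is neutral at $(p,q)$.

We use induction on $\dim M$. By tameness, the tangent vectors of $M$ are neutral outside countably many submanifolds $M_i$ of smaller dimension. Take for $Z_M$ the union of the $Z_{M_i}$ and of the critical values of the projection $M\to S$. It is thin by Lemma 2.3. This proves the claim.

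Take $M=S\times\mathbb T$, and fix $p\notin Z_M$, $\xi\in T_pS$ and $\varepsilon>0$. By norm continuity and compactness, there are a finite open cover $(O_i)$ of $\mathbb T$, numbers $\eta_i$, operators $A_i\in\mathcal A_{m+1}$ and $t\geq0$ such that
$$\pm\big(\partial_\xi L+\eta_i\partial_qL+[L,iA_i]\big)\le\varepsilon+tL^2\quad\text{at }(p,q),\ q\in O_i .$$
Let $(\chi_i)$ be a subordinate partition of unity. Approximate each $\chi_i$ uniformly by a real trigonometric polynomial $\tilde\chi_i$, and put
$$\eta=\sum_i\eta_i\tilde\chi_i,\qquad A=\tfrac12(\eta x_{m+1}+x_{m+1}\eta)+\sum_i\tilde\chi_i(q)A_i\in\mathcal A_m .$$
At level $m$, the operator $\partial_\xi L+[L,iA]$ is the direct integral over $q$ of
$$\partial_\xi L+\sum_i\tilde\chi_i(q)\big(\eta_i\partial_qL+[L,iA_i]\big).$$
No derivative of $\tilde\chi_i$ occurs. For a good enough approximation we get (3.1) with $2\varepsilon$. ∎

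The next step adds a defect. It is an analogue of the partition of unity argument of many-body Mourre theory.

**Lemma 3.3.** *Let $B$ be of type $m<d$, and let $\xi$ be neutral at $p\in\mathcal P_m$ for $B^+\oplus B^-$. For every $\varepsilon>0$ there are $A\in\mathcal A_m$, $t\ge0$ and a compact operator $K$ such that, at $p$,*
$$\pm\big(\partial_\xi L+[L,iA]\big)\le\varepsilon+tL^2+K .\tag{3.2}$$

*Proof.* Choose smooth real functions $\phi_\pm$ with $\phi_+^2+\phi_-^2=1$ and $\phi_\pm(r)=0$ for $\pm r\le-1/2$. Put $j_\pm=\phi_\pm(x_{m+1}/\langle z\rangle)$. Then $J=(j_+,j_-)$ is an isometry.

Let $C$ be of type $m$. By (2.2), the entries of $j_\pm(C-C^\pm)(k)$ decay exponentially in both indices. Those of $[j_\pm,C^\pm(k)]$ are $O(\langle z\rangle^{-1}e^{-a|z-z'|})$. All these entries are compact, so
$$JC(k)-(C^+\oplus C^-)(k)J\ \text{ is compact.}$$
By Lemma 2.2 this applies to $B(k)$, to its derivatives in $k$, and to $[B(k),iA]$. Multiplying (3.1) for $B^+\oplus B^-$ by $J^*$ on the left and $J$ on the right gives (3.2). ∎

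The compact term can be removed when the eigenvalues satisfy the following property.

**(K)** For every submanifold $S\subset\mathcal P_m$ and every $p$ outside a thin subset of $S$,
$$\Pi(p)\,\partial_\xi L(p)\,\Pi(p)=0\quad\text{for all }\xi\in T_pS .\tag{3.3}$$

**Proposition 3.4.** *Let $B$ be of type $m$ and satisfy (K). If $m<d$, assume that $B^+\oplus B^-$ is tame at level $m$. Then $B$ is tame at level $m$.*

*Proof.* If $m=d$, then $L^2-\lambda^2$ is compact and (3.2) holds with $A=0$. If $m<d$, we use Lemma 3.3. In both cases (3.2) and (3.3) hold for all $\xi\in T_pS$, outside a thin subset of $S$.

Put $C=\partial_\xi L+[L,iA]$. By (3.3) and the virial theorem, $\Pi C\Pi=0$. Suppose that $\pm C\le2\varepsilon+nL^2$ fails for every $n$. Then there are unit vectors $u_n$ with $Lu_n\to0$ and $|\langle u_n,Cu_n\rangle|>2\varepsilon$. Along a subsequence, $u_n\rightharpoonup u\in\ker L$. The vectors $u_n'=u_n-u$ satisfy $u_n'\rightharpoonup0$, $Lu_n'\to0$ and $\limsup\|u_n'\|\le1$. Moreover
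$$\langle u_n,Cu_n\rangle=\langle u_n',Cu_n'\rangle+o(1).$$
By (3.2), the upper limit of the modulus of the right side is at most $\varepsilon$. This is a contradiction. ∎

## 4. Eigenvalues of the fibers

We now prove (K) in the cases that we need. It is trivial for $\dim S=0$, and it passes to direct sums and direct summands.

### 4.1. Curves and open sets

**Lemma 4.1.** *Let $B$ be self-adjoint and of type $m$, and let $S\subset\mathcal P_m$.*

*(1) Suppose that $u\in\ker L(p_1)$ is the weak limit of vectors $u(p)\in\ker L(p)$ as $p\to p_1$ in $S$. Then $\Pi(p_1)\partial_\xi L(p_1)u=0$ for all $\xi\in T_{p_1}S$.*

*(2) If $\dim S=1$, then (3.3) holds outside a countable set.*

*Proof.* For $u'\in\ker L(p_1)$ we have $\langle u(p),(L(p)-L(p_1))u'\rangle=0$. Let $p\to p_1$ along a curve tangent to $\xi$ and divide by the parameter. This gives (1).

For (2), parametrize $S$ locally by $s$, and let
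$$\mathcal Z=\{(s,u):L(s)u=0,\ \langle u,\partial_sL(s)u\rangle\ne0\}.$$
If $(s_n,u_n)\to(s,u)$ in $\mathcal Z$ with $s_n\ne s$, the same computation gives $\langle u,\partial_sL(s)u\rangle=0$, which is false. So $s$ is locally constant on the separable metric space $\mathcal Z$, and it takes countably many values. ∎

Lemmas 2.4 and 4.1(1) prove (K) at level $d$, where $L(p)$ is Fredholm.

For open sets we use spectral deformation. The argument below is a short version, for bounded operators, of the one in [EMR].

**Proposition 4.2.** *Let $B$ be of type $m<d$, with $B^+\oplus B^-$ tame at level $m$. Then $\{p:\ker L(p)\ne0\}$ is thin in $\mathcal P_m$. In particular (K) holds for open $S$.*

*Proof.* Outside a thin set, $\partial_\lambda$ is neutral for $B^+\oplus B^-$. It suffices to work near one such point $p_0$. By Lemma 3.3,
$$[L,iA]\ge\tfrac12-tL^2-K\quad\text{at }p_0 .$$
Let $L_\beta(p)=B_\beta(k)-\lambda$, as in Lemma 2.2. Then $L_{-is}=L-is[L,iA]+O(s^2)$. Choose $\delta>0$ small, then $s>0$ much smaller, and let $R=[-\delta,\delta]+i[0,\delta]$.

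Suppose that $\zeta\in R$ and that unit vectors $u_n\rightharpoonup0$ satisfy $(L_{-is}(p_0)-\zeta)u_n\to0$. Then $\limsup\|Lu_n\|\le3\delta$, so $\liminf\langle u_n,[L,iA]u_n\rangle\ge1/4$. Taking imaginary parts gives
$$0\le-s/4+Cs^2-\operatorname{Im}\zeta<0,$$
which is absurd. So $L_{-is}(p_0)-\zeta$ has closed range and finite dimensional kernel for all $\zeta\in R$. It is invertible at $\zeta=i\delta$. Hence it is Fredholm of index $0$ on $R$, and invertible except at finitely many points of $R$. The same holds for $p$ in a connected neighborhood $U$ of $p_0$.

Let $u$ have compact spectral support for $A$. The identity
$$\langle u,(L(p)-\zeta)^{-1}u\rangle=\langle e^{-i\bar\beta A}u,(L_\beta(p)-\zeta)^{-1}e^{-i\beta A}u\rangle$$
holds for small real $\beta$. For $\operatorname{Im}\zeta>\delta/2$ it extends analytically to $|\beta|\le s$. For $\beta=-is$ it then extends meromorphically to the interior of $R$. If $L_{-is}(p)$ is invertible, the left side therefore stays bounded as $\zeta\to0$ along the imaginary axis. So $\Pi(p)u=0$ for a dense set of $u$, and $\ker L(p)=0$.

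Finally, $L_{-is}(p)$ is invertible at some point of $U$, obtained by changing $\lambda$ slightly. By Lemma 2.4 it is invertible outside a thin subset of $U$. ∎

### 4.2. Simple defects

Here $S$ may lie inside the set of thresholds of the fibers, so that no spectral deformation is available.

**Proposition 4.3.** *A simple defect of dimension $m$ satisfies (K) at level $m$.*

The proof has four steps. We write the eigenvalue equation as a division by a scalar function, and make the zero set of this function independent of $p$. The equation then becomes semi-Fredholm. Resolution of singularities was applied to division problems by Atiyah [At].

*Proof.* **Step 1: reduction to a division problem.** When $m=d-1$, we first remove the junction by the twisting trick of [DS]. Let
$$B^\circ=\theta_dB^-\theta_d+(1-\theta_d)B^+(1-\theta_d),$$
and let $\Sigma$ exchange the two components of $\mathfrak h\oplus\mathfrak h$ at the sites with $x_d<0$. Then
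$$\Sigma(B\oplus B^\circ)\Sigma-B^+\oplus B^-\in\mathcal E_{d-1}.$$
In case (b), the entries of this difference vanish for large $|x-x'|+|z|$. So we may assume that $B=W_d+W_m$.

Put $n=d-m$. On $L^2(\mathbb T^n;\mathfrak h)$ we have $L(p)=P(p,q)+W(p)$. Here $P(p,q)=W_d(k,q)-\lambda$ acts by multiplication. The operator $W(p)$ has a kernel $w(p;q,q')$ which is analytic in all variables and has compact values.

By Lemma 4.1(2) we may suppose that $\dim S\ge2$. We may also suppose that $S$ is a ball, relatively compact in a chart. We construct on $S\times\mathbb T^n$ an analytic real function $f\not\equiv0$ and analytic operator valued functions $G,C$ such that
$$GP=PG=f-C,\qquad PC=CP=0 .\tag{4.1}$$
Where $f\ne0$, the operator $C/f$ will be the orthogonal projection $\pi$ onto $\ker P$.

In case (a), choose a finite rank projection $\pi_0$ with $\|W_d(k,q)(1-\pi_0)\|<|\lambda|$ on $\overline S\times\mathbb T^n$. Then $P_1=P-W_d\pi_0$ is invertible. Set
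$$f=|\det(1+P_1^{-1}W_d\pi_0)|^2,\qquad G=fP^{-1},\qquad C=0,\qquad E=\{0\}.$$
The function $G$ is analytic by Cramer's rule. By (a), the symbol of each bulk is invertible at some point of $S\times\mathbb T^n$, hence on a dense open subset. So $f\not\equiv0$, also after doubling.

In case (b), write $\det(P-t)=t^r\gamma(t)$, where $\gamma$ is a polynomial with analytic coefficients and $f=\gamma(0)\not\equiv0$. Set $C=\gamma(P)$ and $G=\gamma_1(P)$, with $\gamma_1(t)=(f-\gamma(t))/t$. Let $E$ be a finite dimensional space of trigonometric polynomials which contains the ranges of all the $W(p)$.

For $p$ such that $f(p,\cdot)\not\equiv0$, consider the following system for $(u,h)\in L^2\times E$:
$$fu+GWu-Ch=0,\qquad CWu=0 .\tag{4.2}$$
Applying $P$ to the first equation shows that $Lu=0$. Conversely, if $Lu=0$ and $\pi u=\pi h$, then (4.2) follows from (4.1).

Since $\operatorname{Ran}\pi=\pi E\oplus(\operatorname{Ran}\pi\cap E^\perp)$, every $u\in\ker L$ is a sum $u'+u''$, where $u'$ comes from a solution of (4.2) and $u''\in\operatorname{Ran}\pi\cap E^\perp$. We have
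$$\langle u'',\partial_\xi L\,u''\rangle=0\quad\text{for }\xi\in T_pS .\tag{4.3}$$
Indeed, $\partial_\xi W$ has its range in $E$, and differentiating $P\pi=0$ gives $\pi\,\partial_\xi P\,\pi=0$ where $f\ne0$.

**Step 2: trivialization.** We use Hironaka's theorem in the form of [BM, Theorem 1.10]. It provides a proper surjective analytic map $\sigma:\tilde M\to S\times\mathbb T^n$, which is a diffeomorphism over $\{f\ne0\}$. Near each point of $\tilde M$, in suitable coordinates, both $f\circ\sigma$ and the Jacobian of $\sigma$ are monomials times nonvanishing functions.

Let $D=\{f\circ\sigma=0\}$. For $j\geq0$, let $D_j$ be the submanifold of points through which exactly $j$ local branches of $D$ pass. Let $\varpi:\tilde M\to S$ be the projection. By Lemma 2.3, the critical values of the maps $\varpi|_{D_j}$ form a thin set. Fix $p_0$ outside this set, and put $F=\varpi^{-1}(p_0)$, a compact manifold of dimension $n$.

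Near each point of $F$ there are coordinates $(p,y)$ in which $D=\{y_1\cdots y_j=0\}$. By properness such charts cover $\varpi^{-1}(U)$, for a small ball $U$ centered at $p_0$. In each chart, $\partial_{p_i}$ lifts to an analytic vector field tangent to $D$. Two lifts differ by a section of the locally free sheaf of vertical vector fields tangent to $D$. Coherent sheaves on a real analytic manifold have vanishing first cohomology [Ca, Gr]. So there are global analytic lifts $Y_i$, tangent to $D$.

The time one flow of $\sum_i(p-p_0)_iY_i$ gives an analytic diffeomorphism $\Phi:U\times F\to\varpi^{-1}(U)$. It maps $U\times(D\cap F)$ onto $D\cap\varpi^{-1}(U)$. Write $\sigma\circ\Phi(p,y)=(p,\phi_p(y))$. Each $\phi_p$ is a diffeomorphism from $F\setminus D$ onto $\{f(p,\cdot)\ne0\}$, which has full measure in $\mathbb T^n$.

The function $f(p,\phi_p(y))$ and the Jacobian of $\phi_p$ are locally monomials times units, and vanish only on $U\times(D\cap F)$. Hence they are units times fixed monomials in $y$. With $f_0=f(p_0,\phi_{p_0})$ and $d\nu=|\phi_{p_0}^*dq|$, we obtain
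$$f(p,\phi_p(y))=e(p,y)f_0(y),\qquad|\phi_p^*dq|=\kappa(p,y)\,d\nu(y),\tag{4.4}$$
where $e$ and $\kappa$ are analytic and do not vanish on $U\times F$.

**Step 3: a division estimate.** For $N$ large, put $\mathcal Y=H^N(F;\mathfrak h)$ and
$$\mathcal X=\{\psi\in L^2(F,\nu;\mathfrak h):f_0\psi\in\mathcal Y\}.$$
We claim that
$$\|\psi\|_{L^2(\nu)}\le C\|f_0\psi\|_{\mathcal Y},\qquad\psi\in\mathcal X .\tag{4.5}$$

Work on a coordinate cube in which $f_0$ is a unit times $y^a$ and $d\nu\simeq|y^b|dy$. By the Sobolev embedding, $\varphi=y^a\psi$ is of class $C^{|a|}$. Let $l_i\le a_i$ be the least nonnegative integer with $2(l_i-a_i)+b_i>-1$. Since $\int|\varphi|^2|y^{b-2a}|dy<\infty$, the derivatives $\partial_{y_i}^r\varphi$ with $r<l_i$ vanish on $\{y_i=0\}$. Otherwise the first nonvanishing one would make this integral diverge.

Taylor's formula in each variable now gives $|\varphi(y)|\le|y^l|\sup|\partial^l\varphi|$. As $|y^{2l-2a+b}|$ is integrable, (4.5) follows. Thus $\mathcal X$ is a Hilbert space for the norm $\|f_0\psi\|_{\mathcal Y}$, continuously embedded in $L^2(\nu)$.

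**Step 4: conclusion.** Put $\psi=u\circ\phi_p$, and denote by a tilde the composition with $\phi_p$. By (4.4), $W(p)$ becomes
$$\tilde W(p)\psi(y)=\int_Fw(p;\phi_p(y),\phi_p(y'))\,\psi(y')\,\kappa(p,y')\,d\nu(y').$$
This is an analytic family of compact operators from $L^2(\nu)$ to $\mathcal Y$. Every solution of (4.2) therefore has $\psi\in\mathcal X$, and (4.2) is equivalent to $T(p)(\psi,h)=0$, where
$$T(p)(\psi,h)=\big(f_0\psi+e^{-1}(\tilde G\tilde W\psi-\tilde C\tilde h),\ \tilde C\tilde W\psi\big).$$
The family $T(p):\mathcal X\oplus E\to\mathcal Y\oplus\mathcal Y$ is analytic. It is a compact perturbation of $(\psi,h)\mapsto(f_0\psi,0)$, so it has closed range and finite dimensional kernel.

By Lemma 2.4, if $p_1$ is outside a thin subset of $U$, each solution at $p_1$ extends to a continuous family of solutions $(\psi(p),h(p))$. The vectors $u'(p)=\psi(p)\circ\phi_p^{-1}\in\ker L(p)$ are bounded in $L^2$. They are weakly continuous in $p$, as one sees by testing against continuous functions and using (4.4). Lemma 4.1(1) gives $\Pi\,\partial_\xi L\,u'=0$ at $p_1$.

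Together with (4.3), this gives $\langle u,\partial_\xi Lu\rangle=0$ for all $u\in\ker L(p_1)$, which is (3.3). Countably many balls $U$ cover the admissible points $p_0$, so the exceptional set is thin. ∎

### 4.3. Proof of Theorem 1.2

Put $\hat B_j=\bigoplus_{|\alpha|=j}B^\alpha$, so that $\hat B_j^+\oplus\hat B_j^-=\hat B_{j+1}$. We show by descending induction that $\hat B_j$ is tame at level $j$.

For $j=d$ this follows from Proposition 3.4. Let $j<d$. By Proposition 3.2, $\hat B_{j+1}$ is tame at level $j$. When $d\ge3$, let $m$ be the dimension in (H). There are three cases.

- If $j\ge2$ and $j\ne m$, then $\hat B_j$ is of type $j+1$. It is a direct summand of $\hat B_{j+1}$, hence tame.
- If $j=m$, Proposition 4.3 gives (K), and Proposition 3.4 applies.
- If $j\le1$, every submanifold of $\mathcal P_j$ has dimension at most one or is open. Lemma 4.1(2) and Proposition 4.2 give (K), and Proposition 3.4 applies.

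In particular,
$$B^\alpha\text{ is tame at level }|\alpha|\text{ for every }\alpha.\tag{4.6}$$

Let $\tau_B$ consist of $0$ and of the $\lambda$ for which no triangular $A$ satisfies (1.2). Tameness at level $0$, with $S=\mathbb R^*$, shows that $\tau_B$ is countable. If (1.2) holds at $\lambda$, it holds at nearby energies with $2A$ in place of $A$. So $\tau_B$ is closed. Assertions ii) and iii) follow from Section 2.2. ∎

## 5. The operator $H$

### 5.1. The resolvent as a matrix

We identify $L^2(\mathbb R^d)$ with $\ell^2(\mathbb Z^d;L^2([0,1)^d))$. For $c$ large put
$$B=B(\omega)=-(H_0+c)^{-1}=-\rho^{1/2}R\rho^{1/2},\qquad R=(-\operatorname{div}g\nabla+v+c\rho)^{-1}.$$

**Lemma 5.1.** *The operator $B$ is of type $0$, and $B^\alpha=B(\omega^\alpha)$. If $d=3$, then (F) implies (H).*

*Proof.* We use the Combes–Thomas argument. Conjugation by $e^\varphi$, where $\varphi$ is bounded with a small Lipschitz constant, keeps the form of $R^{-1}$ coercive on $H^1$. So the entries of $R$ and $\nabla R$ are $O(e^{-a|x-x'|})$. Those of $R$ are compact by Rellich's theorem. For two triples $\omega,\tilde\omega$, the resolvent identity gives
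$$\|(B(\omega)-B(\tilde\omega))(x,x')\|\le C\sum_{x''}e^{-a|x-x''|-a|x''-x'|}\,\|\omega-\tilde\omega\|_{L^\infty(x''+[0,1)^d)} .$$

We argue by descending induction on $m=|\alpha|$, the case $m=d$ being clear. Since $\omega^{\alpha+}-\omega^{\alpha-}=w_{m+1}'$, we get $B(\omega^{\alpha+})-B(\omega^{\alpha-})\in\mathcal E_{m+1}$. Next, $\omega^\alpha-\omega^{\alpha\pm}$ decays exponentially with the distance to
$$\{\pm x_{m+1}\le0,\ x_{m+2}=\dots=x_d=0\}.$$
This distance equals $|z|$ when $\pm x_{m+1}\ge0$. Hence
$$B(\omega^\alpha)-\theta_{m+1}B(\omega^{\alpha+})-(1-\theta_{m+1})B(\omega^{\alpha-})\in\mathcal E_m ,$$
which gives the form (2.1).

Let $d=3$, and suppose that the set in Definition 2.1(a) contains a surface. The projection of this surface to $\mathbb T^2$ has countable fibers, so it has rank two somewhere. This contradicts (F). ∎

The next lemma is a variant of Thomas' argument [Th]. A counting step is needed because the normal to the interface need not be a lattice direction.

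**Lemma 5.2.** *Condition (F) holds if the matrix $g$ of each bulk is constant.*

*Proof.* Fix $(k_1,k_2)$ and $\lambda$. By analytic Fredholm theory it suffices to find one complex $k_3$ for which $g(D+k,D+k)+v-\lambda\rho$ is invertible on $\mathbb R^3/\mathbb Z^3$, where $D=-i\nabla$.

The first term is diagonal in the Fourier basis. For $\kappa=(\kappa',\kappa_3)\in k+2\pi\mathbb Z^3$, its eigenvalues are
$$g_{33}\big(\kappa_3+\ell(\kappa')+ir(\kappa')\big)\big(\kappa_3+\ell(\kappa')-ir(\kappa')\big),$$
where $\ell$ is linear and $r$ is a Euclidean norm. Let $k_3$ vary in the square $[0,1]+i[T,T+1]$. The first bracket has modulus at least $T$.

As $\kappa$ varies, the second bracket has only $O(T)$ zeros within distance $1$ of the square. Indeed, $\kappa'$ must then lie in an annulus of radius $T$ and bounded width, and it determines at most one such zero. So some point of the square is at distance at least $c_1T^{-1/2}$ from all the zeros. At this point all eigenvalues have modulus at least $c_2T^{1/2}$, which exceeds $\|v-\lambda\rho\|_\infty$ for large $T$. ∎

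### 5.2. Proof of Theorem 1.1, i)–iii)

Put $\tau=\{-c-1/\beta:\beta\in\tau_B,\ \beta<0\}$. This set is closed and countable. It does not depend on $c$, because changing $c$ multiplies $[B,iA]$ on both sides by a bounded invertible function of $H_0$. We may thus choose $c$ so that $H+c\geq1$. Put $B_V=-(H+c)^{-1}=(1-BV)^{-1}B$.

Let $A$ be triangular, and assume $\mu<1$. By (iii), $V'=[V,iA]$ is a finite sum of lattice translations with coefficients $O(\langle x\rangle^{-\mu})$. Since $A\langle x\rangle^{-1}$ is bounded, interpolation shows that $\langle A\rangle^\mu V'$ and $V'\langle A\rangle^\mu$ are bounded. Hence
$$\|e^{-isA}V'e^{isA}-V'\|=O(|s|^\mu),$$
that is, $V\in C^{1+\mu}(A)$. This class is stable under products and inverses, so $B_V\in C^{1+\mu}(A)\subset C^{1,1}(A)$. Moreover
$$[B_V,iA]=(1+B_VV)[B,iA](1+VB_V)+B_VV'B_V .$$
The operators $B_VV$, $B_VV'$ and $B_V-B$ are compact. So (1.2) holds for $B_V$ up to a compact term.

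We now apply Mourre's theorem [Mo] in the form of [ABG, Sections 7.2–7.3]. It concerns a bounded self-adjoint operator of class $C^{1,1}(A)$ which satisfies a Mourre estimate with compact remainder on an open interval. The eigenvalues in this interval have finite multiplicity and do not accumulate there. Away from them, the resolvent with weights $\langle A\rangle^{-s}$, $s>1/2$, extends weakly continuously to the interval from each half-plane.

This gives i), and ii) in the weak topology. To get norm convergence, write
$$(H-\zeta)^{-1}=-B_V+(\zeta+c)B_V^2+(\zeta+c)^2B_V(H-\zeta)^{-1}B_V$$
and use the compactness of $\langle x\rangle^{-s}B_V\langle x\rangle^{s'}$ for $s>s'$.

By ii), $\langle x\rangle^{-s}$ is locally smooth in Kato's sense for both $H$ and $H_0$, outside a closed countable set. If $H-H_0$ factors through two such operators, the local wave operators exist and are complete [RS, Theorem XIII.31]. This proves iii). ∎

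### 5.3. Proof of Theorem 1.1, iv)

We separate the waves which leave along the two halves of a defect by a cutoff in the quasi-momentum.

**Lemma 5.3.** *Let $B$ be self-adjoint and of type $0$. Let $A$ be triangular, with $1_I(B)[B,iA]1_I(B)\ge\frac121_I(B)$ on an open interval $I$. Let $\chi_\pm(k_1)\ge0$ be smooth, with $\chi_++\chi_-=1$ and $\pm X_1\ge-\varepsilon$ on $\operatorname{supp}\chi_\pm$. Assume that $\varepsilon>0$ is small, depending only on $A$ and on the bounds for the entries of $B$. Then, for $f\in C_c^\infty(I)$ and finitely supported $u_0$,*
$$\|\chi_\pm(B-B^\pm)e^{-isB}f(B)u_0\|=O(s^{-\infty}),\qquad s\to+\infty .\tag{5.1}$$

*Proof.* We treat the sign $+$. Put $u_s=e^{-isB}f(B)u_0$ and $w_s=(B-B^+)u_s$. We write $\equiv$ for equality up to $O(s^{-\infty})$ in norm.

For small $b>0$, the operator $e^{b|x|}Be^{-b|x|}$ is bounded, so $\|e^{b|x|}e^{-isB}u_0\|\le Ce^{C|s|}$. Expressing $f(B)$ by the Fourier transform of $f$, we get $1_{\{|x|\ge c_0s\}}u_s\equiv0$ for some $c_0$.

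Let $\Lambda$ be the negative $x_1$-axis. Choose $\Psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\{|x|\le2c_0,\ \operatorname{dist}(x,\Lambda)\le\varepsilon\}$ and supported in $\{|x|\le3c_0,\ \operatorname{dist}(x,\Lambda)\le2\varepsilon\}$. By (2.2), $w_s\equiv\Psi(x/s)w_s$.

Since $B\in C^\infty(A)$ satisfies a strict Mourre estimate with constant $1/2$, the minimal velocity estimate [HSS, Theorem 1.1] gives $1_{\{A\le s/4\}}u_s\equiv0$. As $B-B^+\in C^\infty(A)$, it follows that $w_s\equiv\Theta w_s$, where $\Theta=1_{\{A>s/8\}}$. It remains to show that
$$\chi_+\Psi(x/s)\,\Theta\equiv0 .$$

We use the semiclassical calculus on $\mathbb T^d$, with $h=1/s$. The operator $hA$ has principal symbol $X(k)\cdot x$. For small $\varepsilon$, this symbol is less than $1/10$ on the compact set $\Omega=\operatorname{supp}\chi_+\times\operatorname{supp}\Psi$. Choose a self-adjoint $M$ whose symbol has compact support, is at most $1/10$, and equals $X(k)\cdot x$ near $\Omega$. Then $M\le1/9$ for small $h$.

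Let $Q$ be a pseudodifferential operator with microsupport in $\Omega$. Then $Q\,hA-MQ=hQ'+O(h^\infty)$, with $Q'$ of the same kind. Since $hA\geq1/8$ on the range of $\Theta$,
$$Q\Theta=\int_0^\infty e^{rM}(Q\,hA-MQ)\,\Theta e^{-rhA}\,dr .$$
Hence $\|Q\Theta\|\le72h\|Q'\Theta\|+O(h^\infty)$. Iteration gives $Q\Theta\equiv0$, and we take $Q=\chi_+\Psi(hx)$. ∎

Suppose now that $B=-(H'+c)^{-1}$, $B^\pm=-(H'^\pm+c)^{-1}$ and $I\Subset(-\infty,0)$. We transfer (5.1) to $H'$, as in the usual proof of the invariance principle. For $\tilde f\in C_c^\infty(I)$ equal to $1$ on $\operatorname{supp}f$,
$$e^{-itH'}\tilde f(B)=\int\psi_t(s)e^{-isB}ds,\qquad\psi_t(s)=\frac1{2\pi}\int e^{is\beta+it(c+1/\beta)}\tilde f(\beta)\,d\beta .$$
The function $\psi_t$ is uniformly bounded. By non-stationary phase it is $O((|s|+t)^{-\infty})$ for $s\le t/C$. So (5.1) holds with $e^{-itH'}$ in place of $e^{-isB}$.

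Since $\chi_\pm$ commutes with $B^\pm$,
$$\frac d{dt}\,e^{itH'^\pm}B^\pm\chi_\pm Be^{-itH'}=ie^{itH'^\pm}\chi_\pm(B^\pm-B)e^{-itH'} .$$
This is integrable on the vectors $f(B)u_0$. On the same vectors, $(B^\pm\chi_\pm B-\chi_\pm B^2)e^{-itH'}\to0$. By density, the limits
$$\operatorname*{s-lim}_{t\to+\infty}\,e^{itH'^\pm}\chi_\pm e^{-itH'}1_I(B)\tag{5.2}$$
exist. They are contractions and intertwine $H'$ with $H'^\pm$.

We apply this to the fibers of $H^\alpha$, where $m=|\alpha|<d$ and $H^\emptyset=H_0$. Let $\mathcal G\subset\mathbb T^m\times(-\infty,0)$ be the set of $(k,\lambda)$ at which $B^\alpha(k)$ satisfies (1.2) for some $A\in\mathcal A_m$. It is a countable union of open boxes $O_i\times I_i$, on each of which one $A$ and one pair $\chi_\pm$ satisfy the hypotheses of Lemma 5.3.

Apply (4.6) with $S=\{k\}\times\mathbb R^*$. Each section of $\mathcal G$ at fixed $k$ has a countable complement in $(-\infty,0)$. By the virial theorem the section contains no eigenvalue of $B^\alpha(k)$. Therefore
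$$(\mathcal H^\alpha)^\perp=\operatorname{Ran}1_{\mathcal G}(k,B^\alpha).$$

Split $\mathcal G$ into disjoint Borel sets $\mathcal G_i\subset O_i\times I_i$. For $u\perp\mathcal H^\alpha$ put $u_i=1_{\mathcal G_i}(k,B^\alpha)u$. By (5.2) and dominated convergence in $k$, the limits
$$u_i^\pm=\lim_{t\to+\infty}e^{itH^{\alpha\pm}}\chi_\pm e^{-itH^\alpha}u_i$$
exist. They lie in $\operatorname{Ran}1_{\mathcal G_i}(k,B^{\alpha\pm})$, and $\|u_i^\pm\|\le\|u_i\|$. So the orthogonal sums $u^\pm=\sum_iu_i^\pm$ converge. Since $\chi_++\chi_-=1$,
$$e^{-itH^\alpha}u-e^{-itH^{\alpha+}}u^+-e^{-itH^{\alpha-}}u^-\to0 .$$

Now decompose $u^\pm$ along $\mathcal H^{\alpha\pm}$ and its orthogonal complement, and repeat. The process stops at $|\alpha|=d$, where $\mathcal H^\alpha$ is the whole space. This proves iv) for $H_0$, and iii) extends it to $H$. Complex conjugation gives the case $t\to-\infty$. ∎

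## 6. Comments and examples

### 6.1. Comments

**a)** The regularity problem corrected in [GN3] comes from spectral projections in the coefficients of the conjugate operator. Our operators are scalar, so it does not arise. In exchange, $A$ depends on the energy around which we work.

**b)** By the virial theorem, $\tau$ contains the eigenvalues of $H_0$. Flat surface or edge bands are therefore allowed, as are crossings and bands embedded in the bulk spectrum.

**c)** Section 5 uses the restriction $d\le3$ only to check (H). Theorem 1.1 thus holds in any dimension when the resolvent satisfies (H). It also holds for lattice Hamiltonians $H_0=B$ with $\dim\mathfrak h<\infty$ which satisfy (H). One then works with $B$ itself instead of a resolvent, and with $-B$ for negative times.

**d)** Several questions remain open.

- For $d\ge4$ we allow only one defect of dimension between $2$ and $d-1$. To treat all nested defects, one would need (K) for a second such defect, on threshold submanifolds of dimension at least two.
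- Defects which cross would impose incompatible triangular forms on $A$.
- Exponential decay across the extended defects is used in Propositions 4.2 and 4.3, so elastic fields with power decay are not covered.
- We do not address completeness for long range $V$, the question recalled in [GN3].

### 6.2. Examples

**First example: terrace, step and kink.** Let $v_0$ be any bounded real periodic function on $\mathbb R^3$, and let $H_0=-\Delta+1_\Omega v_0$, where
$$\Omega=\{x_3<0\}\cup\{x_2\ge0,\ 0\le x_3<1\}\cup\{x_1\ge0,\ -1\le x_2<0,\ 0\le x_3<1\}.$$
This is a half-crystal whose surface has a step, and the step has a kink. The potential has the form (1.1), and (F) holds by Lemma 5.2. All of Theorem 1.1 applies for short range $V$. Parts i) and ii) apply to $V=Z\langle x\rangle^{-1}$.

**Second example: a lattice dislocation.** Take a periodic finite range Hamiltonian on $\ell^2(\mathbb Z^3;\mathbb C^N)$ and a Burgers vector $b\in\mathbb Z^2\times\{0\}$. For every bond which joins $\{x_3<0\}$ to $\{x_3\ge0\}$ and whose lower end has $x_2\ge0$, move the upper end by $b$. This gives a screw dislocation for $b=e_1$ and an edge dislocation for $b=e_2$. The operator is of type $1$. Its two limits in the direction $x_2$ are the perfect crystal and the crystal with a slip plane, and both satisfy Definition 2.1(b). So Theorem 1.1 holds without any assumption on the bands.
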